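\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ucp}{\Upsilon_2^{cp}}
\newcommand{\U}{\Upsilon_2^{pcf}}
\newcommand{\p}{\mathord{+}}
\newcommand{\m}{\mathord{-}}

\title{Persistence in the postcritically finite Master Teapot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bray, Davis, Lindsey and Wu proved that Thurston's Master Teapot is connected and that its points over the unit disk persist as the height increases. They asked whether this remains true when critically periodic maps are replaced by all postcritically finite unimodal maps. We answer both questions. A point of the larger teapot over the disk persists if and only if it lies in the component of the unit cylinder, and this holds for all of each horizontal slice outside a totally disconnected set. The exceptions are real: there are uncountably many other components, each a vertical segment or a point. We also show that, inside the disk, the postcritically finite Thurston set is the Barnsley--Harrington connectedness locus.
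\end{abstract}

\maketitle

\section{Introduction}

Thurston's work on entropy in dimension one \cite{Thurston} introduced a three-dimensional picture of the arithmetic of unimodal maps. If a unimodal interval map $f$ is \emph{postcritically finite} (PCF), meaning that its critical orbit is finite, then its \emph{growth rate} $e^{h_{top}(f)}$ is an algebraic integer in $[1,2]$. Put
\[
\U:=\overline{\{(z,\lambda)\in\mathbb C\times\mathbb R : \lambda \text{ is such a growth rate and } z \text{ is a Galois conjugate of }\lambda\}}.
\]
Allowing only maps with a periodic critical point gives the \emph{Master Teapot} $\Ucp\subset\U$. The projections of these sets to $\mathbb C$ are the \emph{Thurston sets} $\Omega_2^{cp}\subset\Omega_2^{pcf}$.

The main result of Bray, Davis, Lindsey and Wu \cite{BDLW} is the Persistence Theorem: if $z$ lies in the open unit disk $\D$ and $(z,\lambda)\in\Ucp$, then $\{z\}\times[\lambda,2]\subset\Ucp$. They also proved that $\Ucp$ is connected and contains the cylinder $S^1\times[1,2]$, and that $\Omega_2^{pcf}\ne\Omega_2^{cp}$. They left open whether $\U$ is persistent and whether it is connected.

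We determine how far the Persistence Theorem extends to $\U$. Say that a point $(z,\lambda)\in\U$ \emph{persists} if $\{z\}\times[\lambda,2]\subset\U$. Let $\Upsilon^\circ$ be the connected component of $\U$ containing the cylinder. It contains $\Ucp$.

\begin{mainthm}[Persistence]\label{thm:persistence}
A point $(z,\lambda)\in\U$ with $z\in\D$ persists if and only if it belongs to $\Upsilon^\circ$. If it does not persist, its connected component is a vertical segment or a point.
\end{mainthm}

Nearly all of each slice $\Xi_\lambda:=\{z\in\D:(z,\lambda)\in\U\}$ persists. In \S\ref{sec:forks} we define sets $\M_\lambda\subset\D$, increasing with $\lambda$, as the zeros of explicit power series with coefficients in $\{-1,0,1\}$.

\begin{mainthm}[Slices]\label{thm:slices}
Let $\lambda\in(1,2]$ and $z\in\D$.
\begin{enumerate}
\item We have $z\in\M_\lambda$ if and only if $(z,\lambda)$ is a limit of pairs $(z_n,\lambda_n)$, where $\lambda_n$ is the slope of a PCF tent map whose preperiod tends to infinity and $z_n$ is a Galois conjugate of $\lambda_n$. Every such point persists.
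\item If $(z,\lambda)\in\Ucp$, then $z\in\M_\lambda$.
\item The set $\Xi_\lambda\setminus\M_\lambda$ is totally disconnected.
\end{enumerate}
\end{mainthm}

Proposition \ref{prop:exact} describes $\Xi_\lambda$ exactly for all but countably many $\lambda$. At the top level there are no exceptional points. Let $\M$ be the set of zeros in $\D$ of power series with constant term $1$ and coefficients in $\{-1,0,1\}$.

\begin{mainthm}[Top Level]\label{thm:top}
We have $\Omega_2^{pcf}\cap\D=\Xi_2=\M_2=\M$.
\end{mainthm}

One would like to remove the restriction to $\Upsilon^\circ$ in Theorem \ref{thm:persistence}. This is impossible. Let $\lambda_*\approx1.6306$ be the root of $x^8-2x^6-2x^5+2x^3+2$ in $(1.630,1.631)$.

\begin{mainthm}[Disconnectedness]\label{thm:failure}
There are uncountably many $z\in\D$ such that $(z,\lambda)\in\U$ for some $\lambda<\lambda_*$, while $(z,\lambda_*)\notin\U$. In particular $\U$ is not persistent, and it has uncountably many connected components.
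\end{mainthm}

By Theorem \ref{thm:top}, these points leave the teapot and return by height $2$.

\subsection{Perspectives on the teapot}\

1. \emph{Critically periodic maps.} Tiozzo \cite{Tiozzo} identified $\Omega_2^{cp}\cap\D$ with the set of zeros of power series with coefficients $\pm1$. After \cite{BDLW}, Lindsey and Wu \cite{LW} characterized every slice of $\Ucp$, and Wu \cite{Wu} related these slices to graph directed systems. Lindsey, Tiozzo and Wu \cite{LTW} proved persistence for eigenvalues along the principal veins of the Mandelbrot set. Inside the disk, all these results concern periodic critical points. From \cite{Tiozzo,BDLW} we take the principle that the beginning of a kneading word controls the growth rate and its end controls the small conjugates. The new feature is that a preperiodic orbit enters its cycle at a point with \emph{two} backward orbits.

2. \emph{Iterated function systems.} The set $\M$ was introduced by Barnsley and Harrington \cite{BH} as the set of $z$ for which the attractor of $x\mapsto zx\pm1$ is connected. Bousch \cite{Bousch} proved that it is connected and contains $\{2^{-1/2}\le|z|<1\}$; see also \cite[\S\S2--3]{CKW}. Theorem \ref{thm:top} combines a distance comparison used in \cite{CKW} with the chord theorem of L\'evy and Hopf \cite{Hopf}. The examples in Theorem \ref{thm:failure} accumulate at one of the landmark points of $\M$ studied by Solomyak \cite{Solomyak}. We borrow his rescaling near such a point, and a pruned search through coefficients in the style of Bandt \cite{Bandt}.

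3. \emph{Irreducibility.} The papers \cite{Tiozzo,BDLW} pass from roots to Galois conjugates by an observation of Poonen based on Eisenstein's criterion \cite[Lemma 4.1]{Tiozzo}. For preperiodic maps this observation leaves two possible factors, and we add a counting argument to exclude the splitting.

\subsection{Structure of the paper}\

{\bf\S\ref{sec:prelim}: Preliminaries} recalls the kneading theory of tent maps.

{\bf\S\ref{sec:forks}: Forks and renormalization} defines $\M_\lambda$ and finds the equations satisfied by points of $\U$.

{\bf\S\ref{sec:conjugates}: Constructing Galois conjugates} turns solutions of these equations into conjugates.

{\bf\S\ref{sec:persistence}: Persistence} proves parts (1) and (2) of the Slices Theorem \ref{thm:slices}.

{\bf\S\ref{sec:top}: The top level and connectivity} proves Theorems \ref{thm:top} and \ref{thm:persistence} and part (3) of Theorem \ref{thm:slices}.

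{\bf\S\ref{sec:failure}: $\U$ is not connected} proves Theorem \ref{thm:failure}. The proof contains a finite computation, which is printed in full.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tent maps}
For $\lambda\in(1,2]$ let $T_\lambda(x)=1-\lambda|x|$ on $I_\lambda=[1-\lambda,1]$, and let $c_n=c_n(\lambda)=T_\lambda^n(0)$. Call $\lambda$ a \emph{PCF slope} if $T_\lambda$ is PCF. By Milnor and Thurston's semiconjugacy (\cite[Theorem 7.4]{MT}; see \cite[\S2]{BDLW}), the PCF slopes are exactly the growth rates greater than $1$ of PCF unimodal maps, and likewise in the critically periodic case. There are countably many. The \emph{preperiod} of a PCF slope is the least $k\ge0$ such that $c_{k+1}$ is periodic. It is $0$ exactly in the critically periodic case.

For $\lambda\le\sqrt2$, direct calculation gives
\begin{equation}\label{eq:renorm}
c_{2n}(\lambda)=(1-\lambda)\,c_n(\lambda^2).
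\end{equation}
So $\lambda$ is a PCF slope if and only if $\lambda^2$ is, and the two preperiods vanish together and tend to infinity together. In particular, if $(z,\lambda)\in\U$ and $\lambda<\sqrt2$, then $(z^2,\lambda^2)\in\U$.

\subsection{Codings and their ordering}
We use the letters $L=-1$ and $R=+1$, and write $\bar s=-s$. Capital letters $U,V,W,X,Y$ denote finite words. A \emph{past} is a left-infinite string $u=\cdots u_2u_1$. A \emph{tail} of a string is the right-infinite sequence starting at one of its letters, and $\sigma$ is the shift. Right-infinite sequences are compared at their first difference: there $L<R$ if the common prefix has an even number of $R$'s, and $R<L$ otherwise.

A \emph{coding} of an orbit $(x_n)$ in $I_\lambda$ is a string $(s_n)$ with $s_nx_n\ge0$, so either letter is allowed at $0$. Limits of codings are codings, also when $\lambda$ varies. Let $K_\lambda$ be the largest coding of the orbit of $1$, and let $\Sigma_\lambda$ be the compact set of codings of two-sided orbits. Every point of $I_\lambda$ has a preimage in $[0,1]$, so $R^\infty\xi\in\Sigma_\lambda$ for every coding $\xi$ of a forward orbit. We use the following classical facts \cite{MT,CE,BB}.
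\begin{itemize}
\item[(K1)] If $x<x'$, every coding of the forward orbit of $x$ is smaller than every coding of that of $x'$. In particular a coding determines its point.
\item[(K2)] A right-infinite or two-sided string codes an orbit in $I_\lambda$ if and only if all its tails lie in $[\sigma K_\lambda,K_\lambda]$.
\item[(K3)] $K_\lambda$ is strictly increasing in $\lambda$, with $K_{\sqrt2}=RLR^\infty$ and $K_2=RL^\infty$. Hence $\Sigma_\lambda$ increases with $\lambda$.
\item[(K4)] For $\lambda>\sqrt2$, every nondegenerate subinterval of $I_\lambda$ is mapped onto $I_\lambda$ by some iterate of $T_\lambda$.
\end{itemize}

\begin{lemma}\label{lem:compact}\
\begin{enumerate}
\item Let $Z$ be a compact set of sequences, all smaller than $S$. There is an $n$ such that $\xi<S'$ whenever $\xi$ shares its first $n$ letters with an element of $Z$ and $S'$ shares its first $n$ letters with $S$.
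\item Let $\lambda<\mu$. There is an $n$ such that if $uYw,\ u'Yw'\in\Sigma_\lambda$ and $|Y|=n$, then $uYw'\in\Sigma_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $n$ so that no element of $Z$ shares its first $n$ letters with $S$. For (2), choose $n$ so that $K_\lambda$ and $K_\mu$ differ within their first $n$ letters. Each tail of $uYw'$ shares its first $n$ letters with a sequence in $[\sigma K_\lambda,K_\lambda]$, so (K2) applies.
\end{proof}

Call a sequence $S$ \emph{strictly maximal} if $\sigma^jS<S$ for all $j\ge1$.

\begin{lemma}\label{lem:maximal}\
\begin{enumerate}
\item Let $\nu>\sqrt2$ be a slope that is not PCF. The coding of any forward orbit of $T_\nu$ avoiding $0$ is a limit of codings of the form $XR^\infty$. Moreover, $K_\nu$ is a limit of strictly maximal sequences $YR^\infty<K_\nu$.
\item If $S$ is strictly maximal and $K_\mu<S<K_\nu$, then $S$ codes the orbit of $1$ under $T_\lambda$ for some $\lambda\in[\mu,\nu]$.
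\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed point $\alpha=1/(1+\nu)$ has coding $R^\infty$. Its iterated preimages are dense by (K4), and their orbits avoid $0$ and $1$. This proves the first claim. Now take such a preimage close to $1$, and replace it by the largest point of its finite orbit. That point is not periodic, so its coding is strictly maximal by (K1).

(2) The sequence $S$ starts with $R$. All its tails are at least $\sigma S$: this follows by induction, since $R\xi\le S$ implies $\xi\ge\sigma S$, and $L\xi\le\xi$ always. By (K2), $S$ is a coding for every slope $\lambda'$ with $K_{\lambda'}\ge S$. Let $\lambda\in[\mu,\nu]$ be the infimum of these slopes. Then $S$ codes the $T_\lambda$-orbit of some $x\le1$. A limit point of $K_{\lambda'}$ as $\lambda'\uparrow\lambda$ codes the orbit of $1$ and is at most $S$. So $x=1$ by (K1).
\end{proof}

\subsection{The power series of a past}
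For a past $u=\cdots u_2u_1$ put
\[
\pi_u(z)=1+\sum_{j\ge1}u_1u_2\cdots u_j\,(-z)^j ,
\]
where the letters are multiplied as signs. For a finite word, indexed from the right, the same formula defines a polynomial. For every letter $s$,
\begin{equation}\label{eq:step}
\pi_{us}(z)=1-zs\,\pi_u(z).
\end{equation}
Thus, if $s_1s_2\cdots$ codes the orbit of $1$, then $c_n=\pi_{s_1\cdots s_{n-1}}(\lambda)$. All series below have bounded coefficients, so convergence of coefficients gives locally uniform convergence in $\D$, and Hurwitz's theorem applies.

\section{Forks and renormalization}\label{sec:forks}

\begin{definition}
A pair of pasts $(u,v)$ is a \emph{fork} of $\Sigma_\lambda$ if $usw$ and $v\bar sw$ both lie in $\Sigma_\lambda$ for some letter $s$ and sequence $w$. For $\lambda\ge\sqrt2$ put
\[
\M_\lambda=\{z\in\D:\pi_u(z)+\pi_v(z)=0\text{ for some fork $(u,v)$ of }\Sigma_\lambda\}.
\]
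For $1<\lambda<\sqrt2$ put, recursively, $\M_\lambda=\{z:z^2\in\M_{\lambda^2}\}$.
\end{definition}

\begin{lemma}\label{lem:monotone}
We have $\M_2=\M$, and $\M_\lambda$ increases with $\lambda\in(1,2]$.
\end{lemma}

\begin{proof}
The first claim holds because $\Sigma_2$ is the full shift. Monotonicity on $[\sqrt2,2]$ follows from (K3), so it remains to show that $z^2\in\M$ implies $z\in\M_{\sqrt2}$. By (K2), a two-sided string lies in $\Sigma_{\sqrt2}$ if any two of its $L$'s are an even distance apart. So any two pasts with $u_j=R$ for all odd $j$ form a fork, with $w=R^\infty$. Their series are $(1-z)(1\pm z^2\pm z^4\pm\cdots)$, with arbitrary signs.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $\lambda\ge\sqrt2$ and $0\ne z\in\D\setminus\M_\lambda$. If $vw,\ v'w\in\Sigma_\lambda$ and $\pi_v(z)=\pi_{v'}(z)$, then $v=v'$.
\end{lemma}

\begin{proof}
Otherwise $v=usY$ and $v'=u'\bar sY$. Then $(u,u')$ is a fork, and \eqref{eq:step} gives $\pi_u(z)+\pi_{u'}(z)=0$.
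\end{proof}

\begin{proposition}\label{prop:relations}
Let $\lambda_n\to\lambda>1$ be PCF slopes with Galois conjugates $z_n\to z\in\D$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\pi_u(z)+\pi_v(z)=0$ for some fork $(u,v)$ of $\Sigma_\lambda$.
\item[(ii)] $\pi_W(z)+\pi_v(z)=0$, where $Wsw$ codes the orbit of $1$ under $T_\lambda$ and $v\bar sw\in\Sigma_\lambda$.
\end{enumerate}
If the preperiods of the $\lambda_n$ are all $0$, or tend to infinity, then \textup{(i)} holds.
\end{proposition}

\begin{proof}
First let $\lambda$ itself be a PCF slope and $z\in\D$ a conjugate.

Suppose the preperiod is $0$. The orbit of $1$ has a coding $(WR)^\infty$ with $\pi_W(\lambda)=0$, so $\pi_W(z)=0$. The past $u=\cdots WRWRW$ then satisfies $\pi_u(z)=0$. It codes a backward orbit of $0$, so $(u,u)$ is a fork.

Suppose the preperiod is $k\ge1$, and let $p$ be the period of $c_{k+1}$. The distinct points $c_k$ and $c_{k+p}$ have the same image, so $c_{k+p}=-c_k$. Hence $K_\lambda=Wsw$ with $|W|=k-1$ and $w=(X\bar s)^\infty$. The polynomial $\pi_W+\pi_{WsX}$ vanishes at $\lambda$, and therefore at $z$. By \eqref{eq:step} and induction,
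\[
\pi_{Ws(X\bar s)^jX}(z)=-\pi_W(z)\qquad(j\ge0).
\]
Letting $j\to\infty$ gives (ii) with $v=\cdots X\bar sX\bar sX$. Here $v\bar sw$ codes the cycle.

In general, apply this to $(z_n,\lambda_n)$ and pass to a subsequence along which the strings converge. Forks converge to forks. Words $W$ of bounded length give (ii) in the limit. If their lengths tend to infinity, they converge from the right to a past $u$ with $usw\in\Sigma_\lambda$, which gives (i).
\end{proof}

The series in (i) and (ii) have constant term $2$ and coefficients of modulus at most $2$, so $|z|\ge1/2$. By repeated squaring, $\U$ has no point in $\D\times\{1\}$.

\section{Constructing Galois conjugates}\label{sec:conjugates}

\subsection{Irreducibility}

\begin{lemma}\label{lem:irreducible}
For each $k\ge1$ there is a constant $C(k)$ with the following property. Fix a word $W$ of length $k-1$ and a power of two $p\ge2$. Then there are at most $C(k)$ words $W'$ of length $k+p-1$ for which $P=\pi_W+\pi_{W'}$ is reducible and $P(1)\equiv2\pmod4$.
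\end{lemma}

\begin{proof}
The polynomial $P$ has leading coefficient $\pm1$ and constant term $2$, and
\[
P\equiv z^k(1+z+\dots+z^{p-1})\equiv z^k(z-1)^{p-1}\pmod2.
\]
By Hensel's lemma $P=\pm P_0P_1$, with $P_0,P_1\in\mathbb Z_2[z]$ monic and congruent to $z^k$ and $(z-1)^{p-1}$ respectively. Since $P_1(0)$ and $P_0(1)$ are $2$-adic units, $P_0(z)$ and $P_1(z+1)$ are Eisenstein polynomials.

So if $P$ is reducible over $\mathbb Q$, then $P_0\in\mathbb Z[z]$ and $P_0(0)=\pm2$. The roots of $P$ have modulus at most $3$. Hence the number of possibilities for $P_0$ is bounded by a constant $C(k)$.

Each possibility occurs for at most one $W'$. Indeed, the difference of two of the polynomials $P$ has coefficients in $\{0,\pm2\}$. It therefore equals $2z^jQ$, with $Q\in\mathbb Z[z]$ and $Q(0)=\pm1$, and $P_0$ cannot divide it.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $\lambda$ be a PCF slope whose minimal polynomial $P$ has constant term $\pm2$. Then for every $m\ge0$, the minimal polynomial of the PCF slope $\lambda^{1/2^m}$ is $P(z^{2^m})$.
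\end{lemma}

\begin{proof}
The number $\lambda$ has norm $\pm2$, so it generates a prime ideal in the ring of integers of $\mathbb Q(\lambda)$. The polynomial $x^{2^m}-\lambda$ is Eisenstein at this prime. Hence $\lambda^{1/2^m}$ has degree $2^m\deg P$.
\end{proof}

\subsection{Closing up the critical orbit}

\begin{proposition}\label{prop:realize}
Let $\sqrt2\le\mu<\nu\le2$. Let $S=Wsw$ be strictly maximal, with $w=XR^\infty$ and $K_\mu<S<K_\nu$. Let $v=R^\infty V$ be a past such that every tail of $v\bar sw$ is smaller than $S$. Suppose that $z\in\D$ is a zero of $\pi_W+\pi_v$.

Then for every $\epsilon>0$ there is a PCF slope $\lambda\in[\mu,\nu]$, of preperiod $|W|+1$, whose minimal polynomial has constant term $\pm2$ and a root within $\epsilon$ of $z$.
\end{proposition}

\begin{proof}
Put $k=|W|+1$ and let $p$ be a large power of two. For $i,j\ge p/4$ with $|X|+i+j+|V|+2=p$, define
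\[
S'=Ws\,(XR^iLR^jV\bar s)^\infty,\qquad W'=WsXR^iLR^jV .
\]
The tails of $\sigma S$, of $v\bar sw$ and of $R^\infty LR^\infty$ form a compact set. All of them are smaller than $S$; for the last string this holds because $S>K_{\sqrt2}$. For fixed $n$ and large $p$, each subword of $\sigma S'$ of length $n$ occurs in one of these three strings, and $S'$ shares its first $n$ letters with $S$. By Lemma \ref{lem:compact}(1), $S'$ is strictly maximal for large $p$. Also $K_\mu<S'<K_\nu$.

By Lemma \ref{lem:maximal}(2), $S'$ codes the orbit of $1$ for some slope $\lambda\in[\mu,\nu]$. By (K1), $c_{k+p+1}=c_{k+1}$. Since the letters in places $k$ and $k+p$ are opposite, $c_{k+p}=-c_k$. So $\lambda$ is a PCF slope and a root of $P=\pi_W+\pi_{W'}$.

The number $P(1)$ is even. Replacing $(i,j)$ by $(i+1,j-1)$ changes the sign of exactly one coefficient of $\pi_{W'}$, and so changes $P(1)$ by $\pm2$. Thus $P(1)\equiv2\pmod4$ for every other value of $i$. For large $p$, Lemma \ref{lem:irreducible} lets us choose $i$ so that $P$ is irreducible.

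Then $\lambda$ is not an algebraic unit, so it is not a root of any $\pi_Y$, and no $c_n$ with $n\ge1$ vanishes. Hence $c_k\ne c_{k+p}$, and the preperiod is $k$. Finally, $P\to\pi_W+\pi_v$ as $p\to\infty$, so $P$ has a root near $z$ by Hurwitz's theorem.
\end{proof}

\section{Persistence}\label{sec:persistence}

\begin{proposition}\label{prop:forks}
Let $\lambda\in(1,2]$ and $z\in\M_\lambda$. Then $(z,\lambda)$ is a limit of pairs $(z_n,\lambda_n)$, where $z_n$ is a conjugate of the PCF slope $\lambda_n$, the preperiods tend to infinity, and the minimal polynomials have constant term $\pm2$.
\end{proposition}

\begin{proof}
Suppose first that $\sqrt2\le\lambda<2$. Let $uRw,\ vLw\in\Sigma_\lambda$ satisfy $\pi_u(z)+\pi_v(z)=0$. Fix $\epsilon>0$, and choose slopes $\lambda<\lambda'<\mu<\nu<\min\{\lambda+\epsilon,2\}$ with $\lambda'$ and $\nu$ not PCF.

The sequence $w$ codes an orbit of $T_{\lambda'}$. This orbit avoids $0$, because no tail of $w$ equals $K_{\lambda'}$. By Lemmas \ref{lem:maximal}(1) and \ref{lem:compact}(2), there is a sequence $w'=XR^\infty$ with $uRw',\ vLw'\in\Sigma_\mu$. Let $U$ and $V$ be long suffixes of $u$ and $v$. Then
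\[
R^\infty URw'\in\Sigma_\mu\quad\text{and}\quad R^\infty VLw'\in\Sigma_\mu .
\]
By Rouch\'e's theorem we may take $U$ and $V$ so long that $\pi_W+\pi_{R^\infty V}$ has a zero in $\D$ within $\epsilon$ of $z$ for every word $W$ ending in $U$.

Lemma \ref{lem:maximal}(1) provides a strictly maximal $S_0=YR^\infty$ with $K_\mu<S_0<K_\nu$. Put $W=YR^mU$ and $S=WRw'$. The tails of $\sigma S_0$ and of elements of $\Sigma_\mu$ form a compact set of sequences smaller than $S_0$. By Lemma \ref{lem:compact}(1), for all large $m$ the sequence $S$ is strictly maximal and $K_\mu<S<K_\nu$. The tails of $R^\infty VLw'$ are at most $K_\mu$. So Proposition \ref{prop:realize} gives a slope in $[\mu,\nu]$, of preperiod greater than $m$, with a conjugate within $2\epsilon$ of $z$.

Next let $\lambda=2$. Replace the pasts $u,v$ by $R^\infty U$ and $R^\infty V$, and take $w=R^\infty$. This is a fork of $\Sigma_{\lambda'}$ for all $\lambda'$ near $2$, since $K_{\lambda'}\to RL^\infty$. Thus $z$ is a limit of points of sets $\M_{\lambda'}$ with $\lambda'\uparrow2$, and the first case applies.

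Finally, let $\lambda<\sqrt2$. Choose $m$ with $\lambda^{2^m}\in[\sqrt2,2)$, approximate $(z^{2^m},\lambda^{2^m})$ as above, and take $2^m$-th roots using Lemma \ref{lem:roots} and \eqref{eq:renorm}.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the Slices Theorem \ref{thm:slices}]
Proposition \ref{prop:forks} gives one implication in (1). The converse and part (2) follow from Proposition \ref{prop:relations}, applied to $(z^{2^m},\lambda^{2^m})$ if $\lambda<\sqrt2$. If $z\in\M_\lambda$ and $\mu\in[\lambda,2]$, then $z\in\M_\mu\subset\Xi_\mu$ by Lemma \ref{lem:monotone}. So $(z,\lambda)$ persists.
\end{proof}

Part (1) also shows that $\{(z,\lambda):z\in\M_\lambda\}$ is closed in $\D\times(1,2]$.

\begin{proposition}\label{prop:exact}
Let $\lambda$ be a slope that is not PCF. If $\lambda>\sqrt2$, then $\Xi_\lambda$ is the set of $z\in\D$ satisfying \textup{(i)} or \textup{(ii)} of Proposition \ref{prop:relations}. If $\lambda<\sqrt2$, then $\Xi_\lambda=\{z:z^2\in\Xi_{\lambda^2}\}$.
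\end{proposition}

\begin{proof}
Let $\lambda>\sqrt2$. It remains to show that (ii) implies $z\in\Xi_\lambda$. Write $K_\lambda=Wsw$. By Hurwitz's theorem we may assume $v=R^\infty V$.

No tail $Y\bar sw$ of $v\bar sw$ equals $K_\lambda$. This is clear if $|Y|=|W|$, and otherwise equality would make $w$ eventually periodic. These tails and $R^\infty$ therefore form a compact set of sequences smaller than $K_\lambda$. By Lemma \ref{lem:maximal}(1), choose a strictly maximal $S=Wsw'<K_\lambda$ close to $K_\lambda$ and ending in $R^\infty$. By Lemma \ref{lem:compact}(1), all tails of $v\bar sw'$ are smaller than $S$. Now apply Proposition \ref{prop:realize} with $\nu=\lambda$ and $\mu$ close to $\lambda$.

All the approximating minimal polynomials have constant term $\pm2$, so Lemma \ref{lem:roots} gives the case $\lambda<\sqrt2$.
\end{proof}

\section{The top level and connectivity}\label{sec:top}

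We use the chord theorem in the following form \cite{Hopf}: if a compact connected subset of $\mathbb C$ contains two points differing by $2a$, then it contains two points differing by $a$.

\begin{proof}[Proof of the Top Level Theorem \ref{thm:top}]
We know that $\M=\M_2\subset\Xi_2\subset\Omega_2^{pcf}$. By Proposition \ref{prop:relations}, it suffices to show that $\pi_W(z)+\pi_v(z)=0$ is impossible for $z\in\D\setminus\M$.

Let $\Lambda$ be the set of all sums $\sum_{j\ge0}\pm z^j$, and put $\Lambda_\pm=\pm1+z\Lambda$. Then $\Lambda=-\Lambda=\Lambda_+\cup\Lambda_-$. Since $z\notin\M$, the distance $d$ between $\Lambda_+$ and $\Lambda_-$ is positive. Let $\epsilon_0$ be the infimum of the $\epsilon$ such that any two points of $\Lambda$ are joined by a chain in $\Lambda$ with steps of length at most $\epsilon$. Self-similarity gives $\epsilon_0\le\max\{|z|\epsilon_0,d\}$, so $\epsilon_0\le d$.

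Let $a\in\Lambda$ and $\epsilon>d$. A polygonal path within $\epsilon/2$ of $\Lambda$ joins $-a$ to $a$, and it contains two points differing by $a$. Letting $\epsilon\downarrow d$, we find
\[
a',a''\in\Lambda\quad\text{with}\quad|a'+a''-a|\le d.
\]

Now suppose $\pi_W(z)+\pi_v(z)=0$. Put $k=|W|+1$ and write $\pi_v(z)=\pi_V(z)+z^ka$, with $|V|=k-1$ and $a\in\Lambda$. The points
\[
\pi_W(z)+z^ka'\in\Lambda_+\quad\text{and}\quad-\pi_V(z)-z^ka''\in\Lambda_-
\]
are at distance $|z|^k|a'+a''-a|<d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dust}
Let $1<\lambda<\mu\le2$, and let $C\subset\D\setminus\M_\mu$ be compact. Then the compact set
\[
Z=\{z\in C:(z,\lambda')\in\U\text{ for some }\lambda'\le\lambda\}
\]
is totally disconnected.
\end{lemma}

\begin{proof}
Squaring is finite-to-one, so by \eqref{eq:renorm} we may assume $\mu\ge\sqrt2$. Take $n$ from Lemma \ref{lem:compact}(2). For a word $W$ and a word $Y$ of length $n$, let $E(W,Y)$ be the compact set of pairs $(z,v)$ such that $z\in C$, $\pi_W(z)+\pi_v(z)=0$, and $vYw\in\Sigma_\lambda$ for some $w$.

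The projection of $E(W,Y)$ to the Cantor set of pasts has finite fibers, so $E(W,Y)$ is totally disconnected. Its projection to $C$ is injective. Indeed, if $(z,v)$ and $(z,v')$ lie in $E(W,Y)$ and $vYw\in\Sigma_\lambda$, then $v'Yw\in\Sigma_\mu$, and Lemma \ref{lem:injective} gives $v=v'$. So the image in $C$ is compact and totally disconnected.

No point of $Z$ satisfies Proposition \ref{prop:relations}(i), so these countably many images cover $Z$. A countable union of closed zero-dimensional sets is zero-dimensional \cite[Chapter II]{HW}.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Slices Theorem \ref{thm:slices}]
For $\lambda=2$ the set is empty. Let $\lambda<2$. Since $\{(z,\mu):z\in\M_\mu\}$ is closed, each $z\in\D\setminus\M_\lambda$ has a compact neighborhood disjoint from $\M_\mu$ for some $\mu>\lambda$. Apply Lemma \ref{lem:dust}.
\end{proof}

\begin{proof}[Proof of the Persistence Theorem \ref{thm:persistence}]
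If $(z,\lambda)$ persists, a vertical segment joins it to $\Xi_2\times\{2\}=\M\times\{2\}$. This set is connected and accumulates on $S^1\times\{2\}$ by Bousch's results. So $(z,\lambda)\in\Upsilon^\circ$.

Suppose instead that $(z,\mu)\notin\U$ for some $\mu\in(\lambda,2]$. Choose a closed disk $C\subset\D$ centered at $z$, and $\lambda_1\in(\lambda,\mu)$, such that $C\times[\lambda_1,\mu]$ misses $\U$. Then $C$ misses $\M_\mu$. By Lemma \ref{lem:dust}, the projection $Z$ of $\U\cap(C\times[1,\lambda_1])$ is compact and totally disconnected. So $z$ has arbitrarily small open neighborhoods $O\subset C$ whose boundaries miss $Z$. Each set $\U\cap(O\times[1,\lambda_1])$ is open and closed in $\U$. Hence the component of $(z,\lambda)$ lies in $\{z\}\times[1,\lambda_1]$.
\end{proof}

\begin{remark}
If $z$ is a conjugate of a PCF slope $\lambda$ and $|z|>1$, then $1/z$ is a zero of the kneading determinant of $T_\lambda$. By \cite[Theorem 2]{LW}, $\U$ and $\Ucp$ therefore agree outside $\D\times[1,2]$. So \emph{every} component of $\U$ other than $\Upsilon^\circ$ is a vertical segment or a point.
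\end{remark}

\section{$\U$ is not connected}\label{sec:failure}

In this section we use the variable $r=-z$. The coefficients of $\pi_u$ are then the signs $u_1\cdots u_j$. A new \emph{run} (maximal block of equal signs) starts at index $j\ge1$ exactly when $u_j=L$.

\subsection{A linear recurrence}
Let $\rho\approx0.621964+0.187730i$ be the indicated root of $r^4+r^3-2r+1$. It is a zero of
\[
F(r)=1-r-r^2+\frac{r^4}{1-r}.
\]
Put $A=2\operatorname{Re}(1/\rho)\approx2.947123$ and $B=|\rho|^{-2}\approx2.369205$. Then $A=1+\sqrt{(3+\sqrt{21})/2}$ and
\begin{equation}\label{eq:AB}
A^2=A+2B+1,\qquad B^2=AB-B+1.
\end{equation}
For a sequence $(\delta_j)_{j\in\mathbb Z}$ in $[-1,1]$ define
\[
J_n=\sum_{m\ge1}\kappa_m\delta_{n+m},\qquad\kappa_m=|\rho|^2\,\frac{\operatorname{Im}\rho^m}{\operatorname{Im}\rho}.
\]
Since $\kappa_0=0$, $\kappa_1=1/B$ and $\kappa_{m-1}=A\kappa_m-B\kappa_{m+1}$, we have
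\begin{equation}\label{eq:rec}
J_{n+1}=AJ_n-BJ_{n-1}+\delta_n .
\end{equation}
We call $(J_{n-1},J_n)$ the \emph{state} at time $n$. It is a real-linear function of $\sum_{m\ge0}\delta_{n+m}\rho^m$.

\begin{lemma}\label{lem:hexagon}
We have $\sum_m|\kappa_m|<2.42$, and for all $n$,
\begin{equation}\label{eq:hex}
|J_{n+1}|\le2.42,\qquad|J_{n+1}-0.804J_n|\le1.17,\qquad|J_{n+1}-1.286J_n|\le1.1 .
\end{equation}
\end{lemma}

\begin{proof}
The argument of $\rho$ is about $16.8^\circ$, so $\kappa_m>0$ for $1\le m\le10$ and $\kappa_m<0$ for $11\le m\le21$. The first ten terms sum to $2.3932$, all terms sum to $B$, and $\sum_{m\ge22}|\kappa_m|<0.0005$. This gives the bound on $\sum|\kappa_m|$ and the first inequality. Applying \eqref{eq:rec} once, and three times, gives
\begin{align*}
|AJ_{n+1}-BJ_n|&\le2.42+1,\\
|(A^3-2AB)J_{n+1}-B(A^2-B)J_n|&\le2.42+1+A+(A^2-B).
\end{align*}
That is, $|J_{n+1}-0.8039\ldots J_n|\le1.161$ and $|J_{n+1}-1.2864\ldots J_n|\le1.091$. The remaining inequalities follow, since $|J_n|\le2.42$.
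\end{proof}

Part (1) of the next lemma is the landmark property of $\rho$ from \cite{Solomyak}. We include the short proof.

\begin{lemma}\label{lem:unique}\
\begin{enumerate}
\item $F$ is the only series with constant term $1$ and coefficients in $\{-1,0,1\}$ that vanishes at $\rho$.
\item No series $\pi_W+\pi_v$, with $W$ a finite word and $v$ a past, vanishes at $r=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sum_{j\ge0}\delta_j\rho^j=0$, with $\delta_0=1$ and $|\delta_j|\le1$. Then $J_{-1}=J_0=0$ and $J_1=1$. As long as the coefficients are integers, \eqref{eq:rec} and \eqref{eq:hex} force $\delta_1=-1$, $\delta_2=-1$, $\delta_3=0$ and $\delta_j=1$ for $j\ge4$. Correspondingly $J_2=A-1$, and $J_n=B$ for $n\ge3$. This proves (1).

The coefficients of $\frac12(\pi_W+\pi_v)$ are integers for $j<k=|W|+1$, and equal $\pm\frac12$ for $j\ge k$. If this series vanished at $\rho$, the above would give $J_{\max\{k,2\}}\ge A-1>1.94$. But $|J_n|\le1.21$ for $n\ge k$.
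\end{proof}

\subsection{A forbidden expansion}
Consider the following condition on a sequence of signs.
\begin{itemize}
\item[$(\star)$] If a run has length $1$, then the two runs before it have lengths $(1,2)$ or $(3,2)$, in this order.
\end{itemize}
Define $(t_j)_{j\in\mathbb Z}$ by
\[
t_j=1\ \ (j<0),\qquad(t_0,\dots,t_7)=(0,0,0,1,1,0,1,1),\qquad t_j=\tfrac12\ \ (j\ge8).
\]

\begin{lemma}\label{lem:forbidden}
Let $a,b\in\{\pm1\}^{\mathbb Z}$ satisfy $(\star)$ and equal $+1$ at all sufficiently negative indices. Put $\delta=\frac12(a+b)$. Then $\sum_j(\delta_j-t_j)\rho^j\ne0$.
\end{lemma}

\begin{proof}
Suppose the sum vanishes. Let $J$ and $J'$ be associated with $\delta$ and $t$. Their states agree up to and including the first time at which $\delta$ and $t$ differ.

Suppose that this time $m$ is negative, and put $e=\delta-t$. Then $e_m\le-1$. By $(\star)$, $\delta_{m+1}\le0$, so $e_{m+1}\le0$. Also $e_{m+2}\le1$. Hence
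\[
J_{m+3}-J'_{m+3}=(A^2-B)e_m+Ae_{m+1}+e_{m+2}<-5.3,
\]
contradicting \eqref{eq:hex}. So $\delta_j=1$ for $j<0$, and the states agree at time $0$. Running \eqref{eq:rec} backward from $J'_7=J'_8=B/2$ shows that this common state is state 1 of Table \ref{table}.

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{r|rrr|l||r|rrr|l}
 &$J_{n-1}$&$J_n$&$x$&$\delta_n$\,: next& &$J_{n-1}$&$J_n$&$x$&$\delta_n$\,: next\\\hline
1&$0.779$&$1.135$&$1.501$&$0:3,\ \ \m:2$&21&$0.5$&$1.474$&$3.158$&$\m:22$\\
2&$1.135$&$0.501$&$-1.212$&$\p:*$&22&$1.474$&$2.158$&$2.869$&$\m:23$\\
3&$1.135$&$1.501$&$1.735$&$0:4$&23&$2.158$&$1.869$&$0.396$&$\p:24$\\
4&$1.501$&$1.735$&$1.555$&$0:5$&24&$1.869$&$1.396$&$-0.315$&none\\
5&$1.735$&$1.555$&$0.474$&$\p:6$&25&$0.5$&$0.474$&$0.211$&$\p:*,\ \ 0:\overline{26}$\\
6&$1.555$&$1.474$&$0.658$&$\p:7$&26&$-0.474$&$-0.211$&$0.5$&$0:27,\ \ \m:38$\\
7&$1.474$&$1.658$&$1.396$&$\p:8,\ \ 0:10$&27&$-0.211$&$0.5$&$1.974$&$\m:28$\\
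8&$1.658$&$2.396$&$3.132$&$\m:9$&28&$0.5$&$0.974$&$1.685$&$0:29,\ \ \m:31$\\
9&$2.396$&$2.132$&$0.607$&none&29&$0.974$&$1.685$&$2.658$&$\m:30$\\
10&$1.658$&$1.396$&$0.185$&$\p:11$&30&$1.685$&$1.658$&$0.896$&$\p:*$\\
11&$1.396$&$1.185$&$0.185$&$\p:12$&31&$0.974$&$0.685$&$-0.289$&$\p:32$\\
12&$1.185$&$1.185$&$0.685$&$\p:13,\ \ 0:17$&32&$0.685$&$0.711$&$0.474$&$\p:33,\ \ 0:34$\\
13&$1.185$&$1.685$&$2.158$&$0:14,\ \ \m:16$&33&$0.711$&$1.474$&$2.658$&$\m:7$\\
14&$1.685$&$2.158$&$2.369$&$0:15$&34&$0.711$&$0.474$&$-0.289$&$\p:*,\ \ 0:35$\\
15&$2.158$&$2.369$&$1.869$&none&35&$0.474$&$-0.289$&$-1.974$&$\p:36$\\
16&$1.685$&$1.158$&$-0.578$&$\p:*$&36&$-0.289$&$-0.974$&$-2.185$&$\p:37$\\
17&$1.185$&$0.685$&$-0.789$&$\p:18$&37&$-0.974$&$-1.185$&$-1.185$&$0:\overline{12}$\\
18&$0.685$&$0.211$&$-1$&$\p:19$&38&$-0.211$&$-0.5$&$-0.974$&$\p:39,\ \ 0:\overline{28}$\\
19&$0.211$&$0$&$-0.5$&$\p:20,\ \ 0:\overline{20}$&39&$-0.5$&$0.026$&$1.263$&$\m:*$\\
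20&$0$&$0.5$&$1.474$&$0:21,\ \ \m:25$&&&&&
\end{tabular}
\medskip
\caption{Each row gives a state, the value $x=AJ_n-BJ_{n-1}$, and all digits $\delta_n$ for which $J_{n+1}=x+\delta_n$ satisfies \eqref{eq:hex}. A bar denotes the negative of a state, for which all digits are negated. The symbol $*$ marks a state that is not needed.}
\label{table}
\end{table}

The entries of the table lie in $\frac12\mathbb Z[A,B]$ and can be computed exactly from \eqref{eq:AB}; they are printed rounded. From state 7 on, up to sign and a multiple of $\frac12$, each entry is one of
\[
0,\quad\tfrac A2,\quad\tfrac B2,\quad B,\quad\tfrac{A\pm B}2,\quad B-\tfrac A2,\quad A-B,\quad A\pm\tfrac B2,\quad\tfrac{3B}2-A .
\]
In particular, the coincidences between states are exact. The closest rejection is in row 24, where $0.6846$ falls short of $0.6948$.

We now follow the table, discarding the paths that lead to ``none''. Call a new run of $a$ or $b$ \emph{long} if the lengths of the two runs before it are neither $(1,2)$ nor $(3,2)$. By $(\star)$, a long run has length at least $2$.

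\emph{From state 1.} The digits begin with $\m\p$ or with $000\p\p0\p\p$. The first is impossible, because the first run of minus signs in $a$ or $b$ is long. For the same reason, the second forces $a=\m\m\m\p\p\m\p\p$ and $b=\p\p\p\p\p\p\p\p$ on these indices, after exchanging $a$ and $b$ if necessary. We are now at state 12.

\emph{From state 12.} The next digits are one of
\begin{equation}\label{eq:twelve}
\p\m\p,\qquad0\p\p\p\m\p,\qquad0\p\p\p\m0,\qquad0\p\p0\p\m,\qquad0\p\p0\p0 .
\end{equation}
The first word violates $(\star)$ for $b$. In the others, each block $0\p$ comes from an isolated minus sign, which must belong to $a$. In the second and third words, $a$ and $b$ both start long runs at the digit $\m$, so the next digit would have to be $\m$. In the fourth, $a=\m\p\p\m\p$ has just started a long run, so the last digit cannot be $\m$. Hence the fifth word occurs, with $a=\m\p\p\m\p\p$ and $b=\p\p\p\p\p\m$. We are at state 26, and $b$ has just started a long run.

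\emph{From state 26.} The next digits are one of the following.
\begin{enumerate}
\item $\m\p\m$. Then $b$ has an isolated plus after runs of lengths $(\infty,2)$, violating $(\star)$.
\item $\m0\p\m$ or $\m00\p\m$. At the first $0$, one sequence starts a long run of plus signs. The other then has an isolated plus at the digit $\p$. If this is $b$, the preceding run has length $3$ or $4$. If it is $a$, the preceding runs have lengths $(2,2)$ or $(2,3)$. Both violate $(\star)$.
\item $0\m0\m$. The first three digits force $a=\p\m\m$ and $b=\m\m\p$. The new run of $b$ is long, so the last digit cannot be $\m$.
\item $0\m\m\p\p\m\p$ or $0\m\m\p\p\m0$. Here $a=\p\m\m\p\p\m$ and $b=\m\m\m\p\p\m$. The last runs follow runs of lengths $(2,2)$ and $(4,2)$, so both are long, and the last digit would have to be $\m$.
\item $0\m\m\p0\p$. Here $a=\p\m\m\p\m$ and $b=\m\m\m\p\p$. The last run of $a$ is long, so the last digit cannot be $\p$.
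\item $0\m\m\p00\p\p0$, leading to state $\overline{12}$.
\end{enumerate}
So (6) occurs, and its first eight digits force $a=\p\m\m\p\m\m\p\p$ and $b=\m\m\m\p\p\p\p\p$. At its last digit, one sequence starts a long run of minus signs. The other has a run of plus signs, so far of length $3$ or $6$.

\emph{From state $\overline{12}$.} Negating \eqref{eq:twelve}, the next digits begin with one of
\[
\m\p\m,\qquad0\m\m\m\p\m,\qquad0\m\m\m\p0,\qquad0\m\m0\m .
\]
The first word gives an isolated minus after a run of length $3$ or $6$. After $0\m\m$, the two current runs have lengths $4$ and $2$, and the latter follows a run of length $4$ or $7$. So neither sequence can have the isolated plus required by the fourth word. In the second and third words, both sequences start long runs at the digit $\p$, after runs of lengths $5$ and $3$, so the next digit would have to be $\p$. Every case is impossible.
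\end{proof}

\subsection{Proof of the Disconnectedness Theorem}
For $\lambda=1.630$ and $\lambda=1.631$, the coding of the orbit of $1$ begins with $RLLRLRRL$. By (K3) the same holds in between, and there
\[
(1+\lambda)c_8+1=\lambda^8-2\lambda^6-2\lambda^5+2\lambda^3+2.
\]
This polynomial changes sign on the interval. At its root $\lambda_*$, the point $c_9$ is the fixed point. So the orbit of $1$ has the unique coding
\[
K_*:=K_{\lambda_*}=RLLRLRRL\,R^\infty .
\]
By (K2), every tail of an element of $\Sigma_{\lambda_*}$ is at least $LL\,RLRRLR^\infty$. So each occurrence of $LL$ is followed by $RLL$ or by $RLRRL$. This says that the coefficients of $\pi_u$, for any past $u$ occurring in $\Sigma_{\lambda_*}$, satisfy $(\star)$ at all indices $j\ge6$.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
For odd $N\ge5$ put
\[
W_N=RLLRLRRL\,R^{N-1}L\,RL,\qquad w=RLRRLRRL\,R^\infty,\qquad v=R^\infty LRRL,
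\]
and let $S_N=W_NRw$.

\emph{Step 1: points of the teapot.} The block $LL$ occurs in $S_N$ only at the beginning. Any sequence starting with $L$, $RR$ or $RLR$ is smaller than any starting with $RLL$. So $S_N$ is strictly maximal and $S_N>K_{\sqrt2}$. Since $N$ is odd, $S_N<K_*$. The only tail of $vLw$ starting with $RLL$ is $RLLw$. It first differs from $S_N$ after the common prefix $RLLRLRRLRR$, which has six $R$'s, so it is smaller than $S_N$. Thus Proposition \ref{prop:realize} applies with $\mu=\sqrt2$ and $\nu=\lambda_*$.

Reading $W_N$ and $v$ from the right gives
\[
G_N(r):=\tfrac12(\pi_{W_N}+\pi_v)=1-r-r^2+\sum_{j\ge4}t_{j-N-3}\,r^j .
\]
Since $G_N\to F$, there are zeros $r_N\to\rho$ of $G_N$. Put $z_N=-r_N$. For large $N$, Proposition \ref{prop:realize} shows that $(z_N,\lambda)\in\U$ for some $\lambda\le\lambda_*$.

\emph{Step 2: $(z_N,\lambda_*)\notin\U$ for all large $N$.} Suppose this fails for infinitely many $N$. We pass to subsequences freely. By Proposition \ref{prop:relations}, $r_N$ is a zero of a series $H_N$ which is half of a series of type (i) or (ii) for $\lambda_*$. We may assume that $H_N$ converges. The limit vanishes at $\rho$.

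By Lemma \ref{lem:unique}(2), the $H_N$ are not of type (ii) with $W$ of bounded length. So the limit has integer coefficients, and it equals $F$ by Lemma \ref{lem:unique}(1). Long prefixes $W$ of $K_*$ end in $R$, which would make the coefficient of $r$ in $H_N$ nonnegative. Hence the $H_N$ come from forks of $\Sigma_{\lambda_*}$.

Let $m_N\le\infty$ be the first index at which $H_N$ and $F$ differ, so that $m_N\to\infty$. We claim that $m_N-N$ is bounded below. Otherwise, along a subsequence, $r^{-m_N}(G_N-H_N)$ would converge to a nonzero series $Q$ with coefficients in $\{0,1,2\}$ and $Q(\rho)=0$. Then $F-r^4Q$ would contradict Lemma \ref{lem:unique}(1).

Now shift the two sign sequences of the fork by $N+3$ places and pass to a limit. We obtain $a,b\in\{\pm1\}^{\mathbb Z}$ satisfying $(\star)$. By the claim, they equal $+1$ at all sufficiently negative indices. The equation $r_N^{-N-3}(H_N-G_N)(r_N)=0$ becomes
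\[
\sum_j\Bigl(\frac{a_j+b_j}2-t_j\Bigr)\rho^j=0 .
\]
This contradicts Lemma \ref{lem:forbidden}.

\emph{Step 3: uncountably many points.} Fix a large odd $N$ and an open disk $O\subset\D$ about $z_N$ such that $O\times\{\lambda_*\}$ misses $\U$. Consider the uncountably many pasts $v'=v''R^MLRRL$, where $v''$ does not contain $LL$. If $M$ is large, then by Rouch\'e's theorem each $\pi_{W_N}+\pi_{v'}$ has a zero $z(v')\in O$.

Step 1 applies unchanged to $v'$ when $v''$ begins with $R^\infty$, and such pasts are dense among all $v''$. By Hurwitz's theorem, $(z(v'),\lambda)\in\U$ for some $\lambda\le\lambda_*$ in every case. Necessarily $\lambda<\lambda_*$. By (K2), $v'Lw\in\Sigma_{\lambda_*}$, and $O$ misses $\M_{\lambda_*}$. So the points $z(v')$ are distinct by Lemma \ref{lem:injective}. By Theorem \ref{thm:persistence}, they give distinct components of $\U$.
\end{proof}

The failure is not an effect of taking the closure. The Galois conjugates in $O$ supplied by Proposition \ref{prop:realize} themselves do not persist.

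\begin{thebibliography}{99}

\bibitem{Bandt} C.~Bandt, \emph{On the Mandelbrot set for pairs of linear maps}, Nonlinearity 15 (2002), 1127--1147.

\bibitem{BH} M.~F. Barnsley and A.~N. Harrington, \emph{A Mandelbrot set for pairs of linear maps}, Physica D 15 (1985), 421--432.

\bibitem{Bousch} T.~Bousch, \emph{Paires de similitudes}, preprint, 1988; \emph{Connexit\'e locale et par chemins h\"olderiens pour les syst\`emes it\'er\'es de fonctions}, preprint, 1993.

\bibitem{BDLW} H.~Bray, D.~Davis, K.~Lindsey and C.~Wu, \emph{The shape of Thurston's Master Teapot}, Adv. Math. 377 (2021); arXiv:1902.10805.

\bibitem{BB} K.~Brucks and H.~Bruin, \emph{Topics from One-Dimensional Dynamics}, Cambridge University Press, 2004.

\bibitem{CKW} D.~Calegari, S.~Koch and A.~Walker, \emph{Roots, Schottky semigroups, and a proof of Bandt's conjecture}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1410.8542.

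\bibitem{CE} P.~Collet and J.-P. Eckmann, \emph{Iterated Maps on the Interval as Dynamical Systems}, Birkh\"auser, 1980.

\bibitem{Hopf} H.~Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. 9 (1936), 303--319.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{LTW} K.~Lindsey, G.~Tiozzo and C.~Wu, \emph{Master Teapots and entropy algorithms for the Mandelbrot set}, arXiv:2112.14590.

\bibitem{LW} K.~Lindsey and C.~Wu, \emph{A characterization of Thurston's Master Teapot}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:1909.10675 (whose numbering we follow).

\bibitem{MT} J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{Solomyak} B.~Solomyak, \emph{On the `Mandelbrot set' for pairs of linear maps: asymptotic self-similarity}, Nonlinearity 18 (2005), 1927--1943.

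\bibitem{Thurston} W.~Thurston, \emph{Entropy in dimension one}, in Frontiers in Complex Dynamics, Princeton University Press, 2014, 339--384.

\bibitem{Tiozzo} G.~Tiozzo, \emph{Galois conjugates of entropies of real unimodal maps}, Int. Math. Res. Not. (2020); arXiv:1310.7647.

\bibitem{Wu} C.~Wu, \emph{Thurston's teapots and graph directed systems}, arXiv:2602.02278.

\end{thebibliography}

\end{document}
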